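# Yamabe-type equations for Hörmander vector fields beyond the Sobolev threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the critical equation $-\triangle_Xu+(h+t)u=u^{(Q+2)/(Q-2)}$ for Hörmander vector fields $X$ on a closed manifold. Along the set of maximal homogeneous dimension $Q\ge5$, the fields are modelled on a fixed homogeneous Hörmander system, which may have any step and may be non-equiregular. Under geometric hypotheses on this set, we prove that a positive solution exists for every $t$ in the coercive range outside a closed null set. For almost every $t$ above the threshold at which minimizers cease to exist, there are infinitely many positive solutions. The proof uses no formula, uniqueness or nondegeneracy for the Sobolev extremals of the model, and no classification of its positive solutions. These are replaced by an energy inequality for configurations of $k$ bubbles whose constants do not depend on $k$.

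*Keywords:* Hörmander vector fields, Yamabe problem, critical exponent, Łojasiewicz inequality.
*MSC 2020:* 35H20, 35B33, 53C17, 58E05.

## 1. Introduction

### 1.1. Overview and motivation

Let $M$ be a closed connected $n$-manifold with a smooth positive measure $\mu$, and let $X=(X_1,\dots,X_m)$ satisfy Hörmander's condition. Write $\triangle_X=-\sum X_j^*X_j$, let $\nu(x)$ be the pointwise homogeneous dimension, and set
$$Q=\max_M\nu,\qquad H=\{x\in M\mid\nu(x)=Q\}.$$
Given $h\in C^\infty(M)$ and $t\in\mathbb R$, the Yamabe-type problem is to solve
$$-\triangle_Xu+(h+t)u=u^{\frac{Q+2}{Q-2}},\qquad u>0\ \text{ on }M.\tag{1.1}$$
Let $\Lambda_1$ be the first eigenvalue of $-\triangle_X+h$. Testing with its eigenfunction shows that coercivity, $t>-\Lambda_1$, is necessary. The basic question is whether it is sufficient.

Minimization succeeds when the Sobolev quotient drops below the best constant of the tangent model. This is the approach of Aubin [1] and Schoen [22] in Riemannian geometry, and of Jerison–Lee [18] in CR geometry. When there is no minimizer, the main tool is the barycentre method of Bahri–Coron [3], used by Bahri–Brezis [2] on Riemannian manifolds and by Gamara and Yacoub [11] on CR manifolds. For recent work on the Bahri–Brezis question for general Riemannian potentials, see Chen–Ma [8]. On the round sphere of dimension at least five, Chen–Wei–Yan [9] found infinitely many positive solutions for constant potentials above the conformal one.

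The arguments in [2, 3, 9, 11] rely on the classification or the nondegeneracy of the bubbles. For general Hörmander fields neither is available. Extremals exist on Carnot groups [12], and Chen–Chen–Li [7] proved that they exist for every homogeneous Hörmander system. The authors of [7] propose the energy of an extremal as the bubbling threshold of a non-equiregular Yamabe-type problem. On groups of Heisenberg type the extremals are explicit [25, 26], but even there the classification of all positive solutions is a conjecture of Garofalo–Vassilev [13]. For the Engel and Martinet models, no formula, uniqueness theorem or nondegeneracy theorem seems to be known.

This paper solves (1.1) for almost every admissible $t$, using only the existence and the decay rate of extremals.

### 1.2. Main results

Let $Y=(Y_l)$ be a homogeneous Hörmander system on $\mathbb R^n$ as in [7]. Its fields are linearly independent, satisfy Hörmander's condition, and have degree one under dilations $\delta_r(y)=(r^{\alpha_i}y_i)$, with integers $1=\alpha_1\le\dots\le\alpha_n$. We assume $\sum\alpha_i=Q$. Put $q=2Q/(Q-2)$, and let $C_0$ be the best constant in $C_0\|V\|_q^2\le\|YV\|_2^2$.

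Fix a bounded neighbourhood $O$ of $0$. A chart $\Theta:\overline O\to M$, with *centre* $\Theta(0)$, is *adapted* if in it
$$X_j=\sum_lo_{jl}Y_l+R_j,$$
where the constant matrix $(o_{jl})$ has orthonormal columns and the coefficient of $\partial_{y_i}$ in $R_j$ vanishes to weighted order at least $\alpha_i$. Let $d$ be the subunit metric of $X$.

**Condition (M.1).** There is a $C^\infty$-compact family $\mathfrak B$ of adapted charts whose centres make up $H$. The density of $\mu$ at the origin is the same in all of them. The set $H$ is a submanifold with a component $N$ of dimension $\ell\ge1$.

**Condition (M.2).** $\mu(B(x,r))/r^Q\to\infty$ as $d(x,H)/r\to\infty$.

**Condition (M.3).** Two charts of $\mathfrak B$ with the same centre differ by an element of a compact group $K$ of diffeomorphisms of $\mathbb R^n$. This group commutes with the dilations and preserves $O$ and at least one positive extremal for $C_0$.

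**Condition (M.4).** Either $Q=5$, or the smooth combinations of the $X_j$ and $[X_i,X_j]$ that are tangent to $N$ satisfy Hörmander's condition on $N$.

Conditions (M.2) and (M.4) are automatic in the equiregular case. By [7], (M.3) is automatic if there is one chart for each centre. Define
$$S_t=\inf_{u\ne0}\frac{\int_M(|Xu|^2+(h+t)u^2)\,d\mu}{\|u\|_q^2},\qquad t_*=\sup\{t>-\Lambda_1\mid S_t<C_0\}\in(-\Lambda_1,\infty].$$
Here $C_0$ is computed with the constant density from (M.1).

**Theorem 1.1.** *Assume (M.1)–(M.4) and $Q\ge5$, and let $h\in C^\infty(M)$.*

1. *For $-\Lambda_1<t<t_*$, the infimum $S_t$ is attained and (1.1) has a solution.*
2. *For $t>t_*$, the infimum is not attained. Nevertheless, for almost every $t>t_*$, equation (1.1) has infinitely many smooth solutions $u_j$, with $\|u_j\|_2\to0$ and $\max u_j\to\infty$.*

**Corollary 1.1.** *Under the same assumptions, (1.1) is solvable for all $t$ in an open subset of $(-\Lambda_1,\infty)$ of full measure.*

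**Corollary 1.2.** *Let $M$ be equiregular, with Popp measure $\mu$, and with all tangent groups isometric to one Carnot group of homogeneous dimension $Q\ge5$. Suppose that the bundle of isometric identifications with this group reduces to a closed subgroup fixing a positive extremal. Then the conclusions of Theorem 1.1 and Corollary 1.1 hold.*

**Remark 1.1.** The case $t_*<\infty$ does occur. A partition of unity gives it when $M$ is locally isometric to the model, for instance on nilmanifolds. It also holds on every Riemannian manifold [16].

**Remark 1.2.** We do not know whether the exceptional null set is empty. In particular, the theorem does not decide solvability for an individual $t\ge t_*$.

### 1.3. Some examples

**Example 1.1.** The bundle in Corollary 1.2 is trivial if $X$ is free up to step $s$ and $n$ is the dimension of the corresponding free nilpotent group. It is also trivial for an oriented Engel distribution, with any metric, on an oriented four-manifold.

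**Example 1.2.** On a group of Heisenberg type, the extremal of [25] is fixed by all isometric automorphisms. Corollary 1.2 therefore covers strictly pseudoconvex CR manifolds of dimension at least five and quaternionic contact manifolds.

**Example 1.3 (Martinet).** Let $n=3$ and $m=2$. Suppose that $\det(X_1,X_2,[X_1,X_2])$ vanishes exactly on a surface $H$, and vanishes simply there. Along $H$, let $X_1$ be transverse and $X_2$ tangent and nonzero. Put $X_3=[X_1,[X_1,X_2]]$, and take $\mu(X_1,X_2,X_3)$ constant on $H$.

The charts $e^{y_1X_1}e^{y_2X_2}e^{y_3X_3}x$, $x\in H$, are adapted to $Y=(\partial_1,\partial_2+\frac12y_1^2\partial_3)$. Here $Q=5$ and $\mu(B(x,r))\approx r^4(d(x,H)+r)$, so all the conditions hold. An instance is $(\partial_x,\partial_y+\cos x\,\partial_z)$ on $\mathbb T^3$.

**Example 1.4 (Grushin).** Let $Z_0,\dots,Z_{n-1}$ be a frame, $n\ge3$, and let $X=(Z_0,\varphi Z_1,\dots,\varphi Z_{n-1})$. Suppose that on $H=\{\varphi=0\}\neq\varnothing$ we have $|Z_0\varphi|=1$, $Z_j\varphi=0$ for $j\ge1$, and $\mu(Z_0,\dots,Z_{n-1})=1$. The model is $(\partial_x,x\partial_{y_j})$, with $Q=2n-1$. We have $\mu(B(x,r))\approx r^n(|\varphi(x)|+r)^{n-1}$ and $[Z_0,\varphi Z_j]=\pm Z_j$ on $H$, so all the conditions hold.

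### 1.4. Outline of the proofs

We construct a minimax level just above the energy of $k$ extremals, where $k$ is a large power of two. As in [3], interaction among many bubbles lowers the energy. To keep the curvature error small, we put all $k$ centres on one curve of a sweep-out of $N$. The Borsuk–Ulam argument from Gromov's waist theorem [15] shows that this family still meets a barrier. The barrier is defined by local mass and barycentre conditions, in the spirit of [6].

The difficulty is that unknown bubbles of higher energy could account for this level. We exclude them by keeping the minimax family near configurations of $k$ extremals. This rests on Proposition 3.2, which is uniform in $k$. Its input is a Łojasiewicz inequality for one bubble, obtained by Simon's reduction [23]; compare [10]. Its error term $\|u\|_2^2$ is controlled by Struwe's monotonicity trick [24], which is the source of the null set.

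### 1.5. Organization of the paper

Section 2 contains the preliminaries and proves Theorem 1.1(1). Section 3 gives the energy estimates. Section 4 contains the minimax argument and completes the proofs.

### 1.6. Notation and terminology

Put $p=q-1$, $q'=q/p$ and $a=(Q-2)/2$. After multiplying both measures by a constant, we assume $C_0=1$. Let $\mathcal H$ be the completion of $C^\infty(M)$ under $\|Xu\|_2+\|u\|_2$, and set
$$L_t=-\triangle_X+h+t,\qquad E_t(u)=\int|Xu|^2+(h+t)u^2,\qquad I_t(u)=\tfrac12E_t(u)-\tfrac1q\int u_+^q.$$
We write $\|u\|=E_t(u)^{1/2}$. On the model, $I_\infty(V)=\frac12\|YV\|_2^2-\frac1q\|V_+\|_q^q$, $|y|$ is the subunit distance to $0$, and $\langle y\rangle=1+|y|$. The space $\mathcal D$ is the completion of $C_0^\infty(\mathbb R^n)$ under $\|YV\|_2$.

A *ground state* is a positive extremal $U$ with $\|U\|_q=1$. It satisfies $-\triangle_YU=U^p$ and $I_\infty(U)=1/Q$.

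## 2. Preliminaries

### 2.1. Known results

Subunit balls are doubling and satisfy an $L^1$ Poincaré inequality [21, 17]. For $r\le\operatorname{diam}M$ we have $\mu(B(x,r))\ge cr^Q$, and $\mu(B(x,r))\approx r^Q$ if $x\in H$. In adapted charts $d(\Theta(0),\Theta(y))\approx|y|$, see [4]. The space $\mathcal H$ embeds in $L^q$, and compactly in $L^2$. Nonzero critical points of $I_t$ are smooth and positive, by Moser iteration, the strong maximum principle and hypoellipticity.

Let $t\in J=[t_0,t_1]\subset(-\Lambda_1,\infty)$, and let $G_t=L_t^{-1}$. The heat kernel is positive, and is at most $Cs^{-Q/2}e^{-d^2/Cs}$ at times $s\le1$, see [19]. Integrating in time gives
$$G_t(x,x')\le Cd(x,x')^{2-Q},\qquad\int_{B(x,r)}G_t(x,\cdot)\le Cr^2,\qquad 0<G_t\le G_{t_0}\le AG_t,\tag{2.1}$$
with $A=A(J)\ge1$. For $x\in H$ put $W_{x,\lambda}=\lambda^a(\lambda+d(x,\cdot))^{2-Q}$. Splitting the integrals into near and far parts, we get
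$$G_t(W_{x,\lambda}^p)\le CW_{x,\lambda},\qquad\int W_{x,\lambda}^pW_{x',\lambda}\le C\Big(\frac{\lambda}{d(x,x')}\Big)^{Q-2}.\tag{2.2}$$

In the same way, the global Gaussian bounds of [5] give $\Gamma(\langle y\rangle^{-Q-1})\le C\langle y\rangle^{2-Q}$ for $\Gamma=(-\triangle_Y)^{-1}$. Ground states exist and satisfy
$$U\approx\langle y\rangle^{2-Q}.\tag{2.3}$$
This is [7, Corollary 1.3], whose proof applies to every nonnegative extremal.

### 2.2. Bubbles on the manifold

Fix a $K$-invariant cutoff $\chi\in C_0^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $\Theta\in\mathfrak B$ and small $\lambda$, define
$$TV(\Theta(y))=\chi(y)\lambda^{-a}V(\delta_{1/\lambda}y),\qquad T^\sharp V=\lambda^{-2}TV.$$
Call $V$ *admissible* if $|V|\le C\langle y\rangle^{2-Q}$ and, for derivatives up to order two, each $\partial_{y_i}$ improves this bound by a factor $\langle y\rangle^{-\alpha_i}$.

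**Lemma 2.1.** *For positive admissible $V$, uniformly in $\Theta\in\mathfrak B$ and $t\in J$,*
$$L_tTV-(TV)^p=T^\sharp(-\triangle_YV-V^p)+O(\lambda)\quad\text{in }L^{q'},$$
$$I_t(TV)=I_\infty(V)+\lambda m_\Theta(V)+O(\lambda^2).$$
*The functionals $m_\Theta$ form a bounded subset of a finite-dimensional space, and $m_\Theta(V\circ\delta_{-1})=-m_\Theta(V)$. Both expansions can be differentiated along smooth admissible families with $V\approx\langle y\rangle^{2-Q}$.*

*Proof.* In the chart, $L_t+\triangle_Y$ has weighted order at most one. So the first error is bounded by $C\lambda^a(\lambda+|y|)^{1-Q}$, whose $L^{q'}$ norm is $O(\lambda)$ because $Q>4$.

For the second formula, rescale and expand the fields and the density to first order in $\lambda$. The remainders are bounded by $C\lambda^2\int\langle y\rangle^{4-2Q}+C\lambda^{Q-2}$. The first-order term involves finitely many Taylor coefficients of the fields and the density. Each has weight one more than the leading term, so this term is odd under $\delta_{-1}$. The same bounds apply to the differentiated integrands. ∎

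**Lemma 2.2.** *If $\|v_j\|_2\to0$ and $\|v_j\|_q\to1$, then $\liminf\|Xv_j\|_2\ge1$. If also $v_j\ge0$ and $\|Xv_j\|_2\to1$, then along a subsequence $v_j-T_jU\to0$ in $\mathcal H$. Here $U$ is a ground state, and $T_j$ is given by some $\Theta_j\in\mathfrak B$ and $\lambda_j\to0$.*

*Proof.* Let $\sigma$ be the least possible limit of $\|Xv_j\|_2^2$ among such sequences. Then $0<\sigma\le1$, and a diagonal argument gives a sequence attaining it. Consider any such sequence.

Let $P(v)$ be the supremum, over all balls $B(x,r)$, of $r^a$ times the mean of $|v|$ on the ball. The Poincaré inequality gives $|v|\le Cr\,\mathcal M|Xv|+Cr^{-a}P(v)$, where $\mathcal M$ is the maximal operator. Optimizing in $r$, as in Hedberg's argument, we obtain
$$\|v\|_q^q\le CP(v)^{q-2}\|Xv\|_2^2+CP(v)^q.$$
So there are balls $B(x_j,\lambda_j)$ on which the mean of $|v_j|$ is at least $c\lambda_j^{-a}$. Since $\|v_j\|_2\to0$, we have $\lambda_j\to0$. Hölder's inequality gives $\mu(B(x_j,\lambda_j))\le C\lambda_j^Q$, and then (M.2) gives $d(x_j,H)\le C\lambda_j$.

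Rescale $v_j$ by $\lambda_j$ in a chart centred at a nearest point of $H$. The rescaled fields converge smoothly, so Hörmander's subelliptic estimate holds uniformly. A subsequence therefore converges in $L^2_{\rm loc}$ and almost everywhere to some $V\ne0$, with $V\in L^q$ and $YV\in L^2$. Cutting off and mollifying shows that $V\in\mathcal D$.

For $\psi\in C_0^\infty(\mathbb R^n)$, weak convergence and the Brezis–Lieb lemma give
$$\|X(v_j-T_j\psi)\|_2^2\to\sigma-\|YV\|_2^2+\|Y(V-\psi)\|_2^2,\qquad\|v_j-T_j\psi\|_q^q\to1-\|V\|_q^q+\|V-\psi\|_q^q.$$
Put $b=\|V\|_q^q>0$ and let $\psi\to V$. Then
$$\sigma\ge\|YV\|_2^2+\sigma(1-b)^{2/q}\ge b^{2/q}+\sigma(1-b)^{2/q}.$$
This forces $b=\sigma=\|YV\|_2=1$. If $v_j\ge0$, then $V$ is a ground state. It is admissible by (2.3) and interior estimates on dyadic annuli, and $\psi=V$ gives the claim. ∎

*Proof of Theorem 1.1(1).* Let $b$ be the $L^q$ mass of the weak limit of a normalized nonnegative minimizing sequence. Lemma 2.2 and the Brezis–Lieb lemma give $S_t\ge S_tb^{2/q}+(1-b)^{2/q}$. Since $0<S_t<1$, we get $b=1$, and the limit is a minimizer. ∎

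Lemma 2.1 shows that $S_t\le1$ for all $t$. From now on $t_*<\infty$ and $J\subset(t_*,\infty)$. Then $S_{t_*}=1$, so for $t\in J$,
$$\|u\|_q^2\le E_{t_*}(u)\le E_t(u)-(t_0-t_*)\|u\|_2^2.\tag{2.4}$$
In particular $S_t=1$ is not attained.

### 2.3. A sweep-out by curves

Put $D=4$ if $Q=5$, and $D=2$ otherwise.

**Lemma 2.3.** *There are continuous maps $\pi:N\to\mathbb R^{\ell-1}$ and $F:N\to N$, with $F$ homotopic to the identity, such that each set $F(\pi^{-1}(y))$ is covered by $Cr^{-D}$ subunit balls of radius $r$, for all $r\le1$.*

*Proof.* Take a fine smooth triangulation of $N$, and a generic map $\pi$ that is affine on each simplex. A fibre meets each top simplex in at most a segment, with endpoints on the boundary of the simplex. If $Q=5$, then $\alpha_n\le4$, so smooth arcs in $N$ are $\frac14$-Hölder for $d$. We can then take $F=\mathrm{id}$.

Otherwise, choose finitely many bracket-generating fields on $N$ as in (M.4). Their integral arcs are $\frac12$-Hölder for $d$, see [21]. The usual proof of Chow's theorem [14, §1.2] composes commutators of their flows to form a local $C^1$ diffeomorphism. On a small simplex, it thus joins any two points by a short path consisting of boundedly many integral arcs. The path depends continuously on the two points and is constant when they coincide.

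Let $F$ map each segment onto the path joining its endpoints. Then $F$ is the identity on the boundaries of the simplices. It is therefore continuous, and it is uniformly close to the identity. Each fibre is mapped into boundedly many integral arcs of bounded duration. ∎

## 3. Energy estimates near configurations of bubbles

### 3.1. A Łojasiewicz inequality for one bubble

Fix a ground state $U$. Let $\mathcal X$ be the space of continuous functions with norm $\sup|V|/U$, and put $(V,W)=\int U^{p-1}VW$. The operator $\mathcal KV=p\Gamma(U^{p-1}V)$ is symmetric for this pairing.

It is also compact on $\mathcal X$. The contribution from $|y|>R$ has norm $O(1/R)$. The remaining part produces locally equicontinuous functions, which are harmonic for $|y|>R$ and vanish at infinity. By comparison with $U$, their norm is controlled by their values on $|y|\le R$.

Let $e=(e_i)$ be an orthonormal basis of $\ker(1-\mathcal K)$. The range of $1-\mathcal K$ is the orthogonal complement of this kernel. A solution $W\in\mathcal D$ of $-\triangle_YW=pU^{p-1}W$ annihilates that range. Hence it vanishes if it is also orthogonal to every $e_i$.

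The map $V\mapsto V-\Gamma(V^p)$ is analytic near $U$ in $\mathcal X$. For small $z$, the implicit function theorem gives analytic maps $U_z$ and $c(z)$ with $U_0=U$ and
$$-\triangle_YU_z-U_z^p=U^{p-1}\,c(z)\cdot e,\qquad(U_z-U,e_i)=z_i.\tag{3.1}$$
Interior estimates on dyadic annuli, which also apply for complex $z$, show that $U_z$ is an analytic family of admissible functions. The function $\phi(z)=I_\infty(U_z)-1/Q$ is analytic, with $\nabla\phi=c$, $\phi(0)=0$ and $\nabla\phi(0)=0$. The functions $m_\Theta(z):=m_\Theta(U_z)$ are analytic as well. By Lemma 2.1,
$$\Phi(z):=I_t(TU_z)-1/Q=\phi(z)+\lambda m_\Theta(z)+O(\lambda^2)\quad\text{in }C^1.\tag{3.2}$$

By (2.4), $\max_sI_t(sTU_z)\ge1/Q$. The $s$-derivative at $s=1$ is $O(|\nabla\phi|+\lambda)$, so $\Phi\ge-C(|\nabla\phi|^2+\lambda^2)$. The same holds for $U_z\circ\delta_{-1}$, with the sign of $m_\Theta$ reversed. Optimizing in $\lambda$ gives
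$$m_\Theta^2\le C(|\phi|+|\nabla\phi|^2).\tag{3.3}$$
In particular $m_\Theta(0)=0$. Hence, for $s$ near $1$,
$$I_t(sTU)\le1/Q+C\lambda^2-c(s-1)^2.\tag{3.4}$$

Let $\mathfrak M$ be the finite-dimensional span of the functions $m_\Theta$, with any norm. Every $m\in\mathfrak M$ satisfies (3.3) with constant $C\|m\|^2$.

**Lemma 3.1.** *For every $\varepsilon>0$ there is $C$ such that, for $(z,m)$ near $(0,0)$,*
$$|\phi(z)|\le\varepsilon|\nabla(\phi+m)(z)|+C\|m\|^2.$$

*Proof.* Otherwise the origin lies in the closure of the semianalytic set
$$\{(z,m,b)\mid\phi^2>\varepsilon^2|\nabla(\phi+m)|^2,\ \|m\|^4\le b^2\phi^2\}.$$
The curve selection lemma [20] gives an analytic arc in this set tending to the origin. Along it, $\phi\sim c_1s^j$ with $c_1\ne0$ and $j\ge1$. Also $\|m\|=o(s^{j/2})$, hence $\|\dot m\|=o(s^{j/2-1})$ and $|\nabla\phi|=o(s^{j/2})$.

By (3.3), the analytic function $g(s)=(\phi+m(s))(z(s))$ satisfies $g\sim c_1s^j$. On the other hand,
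$$g'=\nabla(\phi+m)\cdot\dot z+\dot m(z)=o(s^{j-1}),$$
a contradiction. ∎

**Proposition 3.1.** *For every $\varepsilon>0$ there are $\eta,C>0$ with the following property. Let $t\in J$, $0\le f\in L^{q'}$, $v=G_tf$, and*
$$\rho=\int|f-v^p|\,(f^{1/p}+v).$$
*If $\rho\le\eta$ and $|\int f^{q'}-1|\le\eta$, then*
$$|I_t(v)-1/Q|\le\varepsilon\rho+C\|v\|_2^2.$$

*Proof.* Suppose the statement fails along a sequence with $\eta\to0$ and $C\to\infty$. We omit the index.

The quantities $E_t(v)=\int fv$, $\int v^q$ and $\int f^{q'}$ differ by $O(\rho)$, so they all tend to $1$. By (2.4) and Lemma 2.2, we may assume $v=TU+o(1)$ for a ground state $U$. In particular $\lambda\le C\|v\|_2$. The residual $r=L_tv-v^p$ satisfies $\|r\|_{q'}^2\le\rho^{2/q'}=o(\rho)$.

The map $z\mapsto\int(TU_z-v)\,T^\sharp(U^{p-1}e)$ converges uniformly to the identity. By Brouwer's theorem it has a zero $z\to0$. Thus $w=v-TU_z$ tends to zero and is orthogonal in $L^2$ to each $T^\sharp(U^{p-1}e_i)$. Lemma 2.1, applied to (3.1) and its $z$-derivative, gives
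$$|I_t'(TU_z)[w]|+|I_t''(TU_z)[w,T\partial_zU_z]|\le C\lambda\|w\|.$$
With $V=TU_z$, we have $|T\partial_zU_z|\le CV$ and
$$|v^p-V^p-pV^{p-1}w|\,V\le C(V^{p-1}w^2+|w|^q).$$
Taylor expansion therefore yields
$$I_t(v)-1/Q=\Phi(z)+O(\lambda^2+\|w\|^2),\qquad\int r\,T\partial_zU_z=\nabla\Phi(z)+O(\lambda^2+\|w\|^2).\tag{3.5}$$
In particular $|\nabla\phi(z)|\le C(\|r\|_{q'}+\lambda+\|w\|^2)$.

We claim that $\|w\|\le C(\|r\|_{q'}+\lambda)$. If not, then along a subsequence
$$L_tw-p(TU)^{p-1}w=o(\|w\|)\quad\text{in }L^{q'}.$$
Any rescaled weak limit of $w/\|w\|$ solves the linearized equation and is orthogonal to the $e_i$, so it is zero. Then $\int(TU)^{p-1}w^2=o(\|w\|^2)$. Testing the last equation with $w$ gives a contradiction.

Since $V\le v+|w|$, the second formula in (3.5) now gives $|\nabla(\phi+\lambda m_\Theta)(z)|\le C(\rho+\lambda^2)$. The first formula, with (3.2) and (3.3), gives
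$$|I_t(v)-1/Q|\le C(|\phi(z)|+\lambda^2)+o(\rho).$$
Applying Lemma 3.1 with a sufficiently small constant contradicts the choice of the sequence. ∎

### 3.2. An inequality uniform in the number of bubbles

For $u\in\mathcal H$ and $t\in J$, set
$$f=u_+^p,\qquad\bar u=G_tf,\qquad e=u-\bar u,\qquad\mathfrak s(u)=\|e\|^2+\int f|e|.$$
From now on $e$ denotes this function, which is the gradient of $I_t$ at $u$. For a measurable partition $M=A_1\cup\dots\cup A_k$, put
$$f_i=f1_{A_i},\qquad\iota_t=\sum_{i\ne j}\int f_i\,G_tf_j.$$
With constants $\eta_1,\eta_2$ to be chosen, we measure closeness to $k$ bubbles by
$$\omega(u)=\inf_{(A_i)}\max\Big\{\frac{\iota_{t_0}}{\eta_1},\ \frac1{\eta_2}\max_i\Big|\int_{A_i}u_+^q-1\Big|\Big\}.$$
This is a continuous function of $u$ that does not depend on $t$.

**Proposition 3.2.** *There are $\eta_1,\eta_2,\delta,C>0$, independent of $k$ and $t\in J$, with the following property. If*
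$$\omega(u)<2,\qquad I_t(u)\ge k/Q,\qquad\zeta:=\mathfrak s(u)+\|u\|_2^2\le\delta,$$
*then $\omega(u)\le\frac12$ and $I_t(u)\le k/Q+C\zeta$.*

*Proof.* Let $\varepsilon\in(0,1)$ be small. Take $\eta$ from Proposition 3.1, put $\eta_2=\min(\eta,1)/2$, and let $\delta\ll\eta_1\ll\eta_2$. Choose a partition for which the maximum defining $\omega$ is less than $2$. Write $\iota=\iota_t$, $\mathfrak s=\mathfrak s(u)$ and $v_i=G_tf_i$. Then $\bar u=\sum v_i\le u_++|e|$ and $\|e\|_q^q\le\mathfrak s$.

**Step 1: each piece is almost a solution.** Define $b_*=\bar u-v_i$ on $A_i$, so that $\int fb_*=\iota$. On $A_i$ we have $|u_+-v_i|\le|e|+b_*$ and $\sum_{j\ne i}v_j^q\le\bar u^pb_*$. Let $\rho_i$ be the quantity $\rho$ for $f_i$. Then
$$\sum_i\rho_i\le C\int(|e|+b_*)(f+|e|^p)\le C(\iota+\mathfrak s),$$
where we used $b_*|e|^p\le f|e|+2|e|^q$. Also $\sum\|v_i\|_2^2\le\|\bar u\|_2^2\le C\zeta$. Proposition 3.1 applies to each $f_i$, and $I_t(v_i)=Q^{-1}\int f_i^{q'}+O(\rho_i)$. Hence
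$$\sum_iI_t(v_i)\le\frac kQ+C\varepsilon\iota+C_\varepsilon\zeta,\qquad\Big|\int_{A_i}u_+^q-1\Big|\le C_\varepsilon(\iota+\zeta).\tag{3.6}$$

**Step 2: a better partition.** Put $w=\max_iv_i$ and $b=\bar u-w\le b_*$. Since $E_t(w)\le\sum E_t(v_i)\le\int fw$, we have
$$\|b\|_q^2\le E_t(b)=E_t(\bar u)-2\int fw+E_t(w)\le\iota.\tag{3.7}$$
Choose a partition $(A_i')$ with $w=v_i$ on $A_i'$, and let $\iota'$ be its interaction. Summing the inequalities $\int f_i'G_tf_i'\ge2\int f_i'v_i-\int f_iv_i$ gives
$$\iota+\iota'\le2\int fb.\tag{3.8}$$
Where the two partitions differ, $\bar u\le2b_*$. So the integral of $u_+^q$ over that set is at most $2\iota+\mathfrak s$. By (3.6), the masses of the new pieces are within $\eta_2/2$ of $1$.

**Step 3: the energy.** Pointwise, $\bar u^q\ge w^q+qw^pb$ and $\sum v_i^q\le w^q+b^q$. Therefore
$$I_t(\bar u)\le\sum_iI_t(v_i)+\frac\iota2-\int w^pb+\frac1q\int b^q.$$
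From $f\le(1+\varepsilon)w^p+C_\varepsilon(|e|^p+b^p)$ and (3.7), we get
$$\int w^pb\ge\int fb-\varepsilon\iota-C_\varepsilon(\mathfrak s+\iota^{q/2}).$$
Moreover,
$$I_t(u)-I_t(\bar u)=\tfrac12\|e\|^2+\int fe+\tfrac1q\int(\bar u^q-u_+^q)\le C\mathfrak s.$$
Combining these with (3.6) and (3.8), we obtain
$$I_t(u)-\frac kQ+\frac{\iota'}2\le C\varepsilon\iota+C_\varepsilon(\iota^{q/2}+\zeta)\le\frac{\iota}{16A}+C_\varepsilon\zeta,\tag{3.9}$$
provided $\varepsilon$, and then $\eta_1$, are small enough.

Since $I_t(u)\ge k/Q$, (2.1) and (3.9) give $\iota'_{t_0}\le A\iota'\le\eta_1/2$ for small $\delta$. Thus $\omega(u)\le\frac12$. We may now repeat the argument starting from the new partition. As $\iota'\le\iota/8+C\zeta$ at each step, the interactions have upper limit at most $C\zeta$. Then (3.9) gives the energy bound. ∎

**Lemma 3.2.** *Suppose $\omega(u)<2$ and $|v|\le u_++2|e|$. As $\tau\downarrow0$,*
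$$\omega(u-\tau v)\le\omega(u)+C\tau(1+\|e\|^2)+o(\tau),$$
*with $C$ independent of $k$. The remainder is uniform for $u,v$ in bounded subsets of $\mathcal H$.*

*Proof.* Use an almost optimal partition. From $\|b_*\|_q^q\le\int\bar u^pb_*\le C(\iota+\|e\|^p\|b_*\|_q)$ we get $\|b_*\|_q\le C(1+\|e\|)$. By (2.1) and Hölder's inequality, the derivative of $\iota_{t_0}$ in the direction $v$ is bounded by
$$C\int(f+u_+^{p-1}|e|)b_*\le C\iota+C\iota^{1-1/p}\|e\|\,\|b_*\|_q^{1/p}\le C(1+\|e\|^2).$$
The derivative of each mass is bounded by $C(1+\|e\|)$. The remainders are uniform over partitions, because $u\mapsto u_+^p$, as a map from $L^q$ to $L^{q'}$, has a uniformly continuous derivative on bounded sets. ∎

## 4. The minimax construction

Let $k$ be a large power of two, and put
$$\theta=\frac4{2Q-1},\qquad\sigma_k=k^{-\theta}.$$
For both values of $D$ in Section 2.3,
$$\theta>\frac2Q,\qquad(1+\theta)\frac{Q-4}{Q-2}<\frac2D.\tag{4.1}$$

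### 4.1. Bubbles along a curve

Let $U$ be a $K$-invariant ground state. By (M.3), $TU$ depends only on $\lambda$ and the centre $x$, and it does so continuously. We denote it by $U_{x,\lambda}$. For $x\in N^k$ put
$$d_i=\min_{j\ne i}d(F(x_i),F(x_j)),\qquad g=\sum_i(\lambda/d_i)^{Q-2}.$$
With $\lambda_0>0$ to be chosen, define the compact sets
$$\mathcal P=\{(x,s,\lambda)\in N^k\times\mathbb R^k\times[\lambda_0,\infty)\mid g\le\sigma_k,\ |s-\mathbf 1|^2\le\sigma_k\},$$
$$\mathcal Z=\mathcal P\cap\{\pi(x_1)=\dots=\pi(x_k)\}.$$
The symmetric group $\mathfrak S_k$ acts freely on $\mathcal P$. The map
$$\gamma_0(x,s,\lambda)=\max_is_iU_{F(x_i),\lambda}$$
is invariant and continuous into $\mathcal H$.

**Lemma 4.1.** *For large $k$, independently of $\lambda_0$, the following hold on $\mathcal Z$ for all $t\in J$:*
$$I_t(\gamma_0)\le\frac kQ+Ck\lambda^2-c(g+|s-\mathbf 1|^2),\qquad k\lambda^2=o(\sigma_k),\qquad\omega(\gamma_0)\le1.$$

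*Proof.* Write $u_i=s_iU_{F(x_i),\lambda}$ and $w_i=\min(u_i,\max_{j<i}u_j)$, with $w_1=0$. The identity $I_t(u\vee v)+I_t(u\wedge v)=I_t(u)+I_t(v)$ gives
$$I_t(\gamma_0)=\sum_iI_t(u_i)-\sum_iI_t(w_i).$$
Since $u_j\le CW_{F(x_j),\lambda}$, splitting at distance $d_i/2$ from $F(x_i)$ gives
$$\int\min\big(u_i,\max_{j\ne i}u_j\big)^q\le C(\lambda/d_i)^Q.\tag{4.2}$$
So $w_i$ is small in $L^q$, and $I_t(w_i)\ge\frac14\|w_i\|_q^2$ by (2.4).

Suppose a nearest neighbour of the $i$th centre has a smaller index. If $d_i$ is below a fixed constant, (2.3) gives $w_i\ge c\lambda^ad_i^{2-Q}$ on $B(F(x_i),d_i)$. Whatever the size of $d_i$, it follows that
$$\|w_i\|_q^2\ge c(\lambda/d_i)^{Q-2}-C\lambda^2.$$
Averaging over the given order and its reverse, and using (3.4), proves the first estimate.

By Lemma 2.3, the centres are covered by $k/2$ balls of radius $Ck^{-1/D}$. So at least half of them have $d_i\le Ck^{-1/D}$, and $ck(\lambda k^{1/D})^{Q-2}\le g\le\sigma_k$. By (4.1), this gives $k\lambda^2=o(\sigma_k)$.

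Finally, partition $M$ according to which $u_i$ is largest. By (4.2), all the masses tend to $1$ as $k\to\infty$. For fixed $i$, the centres with $d_j\ge d_i$ are $d_i$-separated points of $H$. By volume comparison, the $r$th nearest of them is at distance at least $cd_ir^{1/Q}$ from $F(x_i)$. Hence (2.2) gives
$$\iota_{t_0}\le Cg\sum_{r\le k}r^{-(Q-2)/Q}\le Ck^{2/Q}\sigma_k\to0.\qquad∎$$

Let $\partial\mathcal Z$ be the part of $\mathcal Z$ where $\lambda=\lambda_0$, or $g=\sigma_k$, or $|s-\mathbf 1|^2=\sigma_k$. On the last two faces, $I_t(\gamma_0)\le k/Q$. Let $\mathcal F_k$ be the class of continuous $\mathfrak S_k$-invariant maps $\gamma:\mathcal Z\to\mathcal H$ that equal $\gamma_0$ on $\partial\mathcal Z$.

### 4.2. Linking

In this subsection $k=2^r$ is fixed, and constants may depend on it.

Choose a coordinate neighbourhood in $M$ that meets $H$ in a slice of $N$. Let $\xi$ be the coordinate projection onto this slice, which we identify with a ball about $0$ in $\mathbb R^\ell$. Index the $k$ points by binary words $i=i_1\dots i_r$. Attach a vector $\vartheta_w\in S^{\ell-1}$ to each of the $k-1$ words $w$ of length less than $r$. For a small $c_0>0$, define $\beta_i\in N$ by
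$$\xi(\beta_i)=c_0\sum_{j=1}^r(-1)^{i_j}3^{-j}\vartheta_{i_1\dots i_{j-1}}.$$
The points $\beta_i$ are distinct. Their configurations form a manifold $\mathcal A\cong(S^{\ell-1})^{k-1}$ in $N^k$. The automorphism group $\Sigma$ of the binary tree has order $2^{k-1}$ and acts freely on $\mathcal A$ by permuting the points.

Take $\varrho$ so small that, for every $\beta\in\mathcal A$, the coordinate balls of radius $3\varrho$ about the $\beta_i$ are disjoint and lie in the chosen neighbourhood. Let $\Omega_\beta$ be the complement of the balls of radius $\varrho$. Using one fixed radial profile, choose a smooth $\psi:M\to[0,\frac\pi2]$ that equals $0$ on the balls of radius $\varrho$ and $\frac\pi2$ outside the balls of radius $2\varrho$.

Put $\chi_0=\sin\psi$, and let $\chi_i$ be the part of $\cos\psi$ supported near $\beta_i$. Then
$$\sum_{i\ge0}\chi_i^2=1,\qquad\sum_{i\ge0}|X\chi_i|^2=|X\psi|^2\le C\chi_0.$$
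Call $u$ *$\beta$-balanced* if
$$\|\chi_iu_+\|_q=1,\qquad\int(\chi_iu_+)^q\,(\xi-\xi(\beta_i))=0\qquad(1\le i\le k).\tag{4.3}$$

**Lemma 4.2.** *There are $\varsigma,\tau_0,\delta_k>0$ with the following property. Let $t\in J$, and let $u$ be $\beta$-balanced with*
$$\|u_+\|_{L^q(\Omega_\beta)}\le\varsigma,\qquad\|u\|_2^2\le\tau_0.\tag{4.4}$$
*Then $I_t(u)>k/Q$. If either inequality in (4.4) is an equality, then $I_t(u)\ge k/Q+2\delta_k$.*

*Proof.* Suppose first that $u\ge0$. Let $u'$ be its spectral projection onto the eigenvalues of $L_{t_*}$ above a large number $\Lambda$. Then $\|u-u'\|_\infty\le C_\Lambda\|u\|_2$.

The norm $\|u\|_q$ is bounded and $q<4$, so interpolation gives $\int u^p=o(\|u\|_2)$ as $\|u\|_2\to0$. Replacing $u$ by $u'$ therefore changes $\int|u|^q$ and $\int|\chi_iu|^q$ by $o(\|u\|_2^2)$. Next,
$$E_{t_*}(u)\ge E_{t_*}(u')\ge\sum_{i\ge0}E_{t_*}(\chi_iu')-C\int\chi_0u'^2,\qquad\int\chi_0u'^2\le\Lambda^{-1/2}E_{t_*}(\chi_0u')^{1/2}\|u\|_2.$$
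For small $\tau_0$ we also have
$$\int|u'|^q\le\sum_{i\ge1}\int|\chi_iu'|^q+C\varsigma^{q-2}\|\chi_0u'\|_q^2.$$
Choose $\varsigma$ small, $\Lambda$ large, and then $\tau_0$ small. Using (2.4), we obtain
$$I_t(u)\ge\sum_{i\ge1}\Big(\frac12E_{t_*}(\chi_iu')-\frac1q\Big)+\frac18E_{t_*}(\chi_0u')+c\|u\|_2^2,\tag{4.5}$$
where $E_{t_*}(\chi_iu')\ge1-o(\|u\|_2^2)$. Hence $I_t(u)\ge k/Q+c\|u\|_2^2$. This extends to sign-changing $u$, because $I_t(u)=I_t(u_+)+\frac12E_t(u_-)$.

It remains to treat equality in the first part of (4.4). If no $\delta_k$ worked, there would be a sequence of nonnegative balanced functions with $\|u\|_{L^q(\Omega_\beta)}=\varsigma$ and $I_t(u)\to k/Q$. By (4.5), $\|u\|_2\to0$, $\chi_0u\to0$ in $\mathcal H$, and $\|X(\chi_iu)\|_2\to1$.

By Lemma 2.2, each $(\chi_iu)^q$ concentrates at a point of $H$. By (4.3), that point is the limit of $\beta_i$. So $\|u\|_{L^q(\Omega_\beta)}\to0$, a contradiction. ∎

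**Proposition 4.1.** *If $\lambda_0$ is small enough, then for all $t\in J$ and $\gamma\in\mathcal F_k$,*
$$\max_{\partial\mathcal Z}I_t(\gamma)\le k/Q+\delta_k,\qquad\max_{\mathcal Z}I_t(\gamma)\ge k/Q+2\delta_k.$$

*Proof.* The first bound follows from Lemma 4.1. Suppose the second fails. By Dugundji's theorem, extend $\gamma$ invariantly to $\mathcal P$ so that it equals $\gamma_0$ on $\{\lambda=\lambda_0\}$.

Consider the open subset of $(\mathcal P/\mathfrak S_k)\times(\mathcal A/\Sigma)$ where $g<\sigma_k$, $|s-\mathbf 1|^2<\sigma_k$, and $u=\gamma(x,s,\lambda)$ satisfies (4.4) strictly. It is a manifold with boundary $\{\lambda=\lambda_0\}$, of dimension
$$k(\ell+1)+(k-1)(\ell-1)+1.$$
The equations (4.3), together with $\pi(x_i)-k^{-1}\sum_j\pi(x_j)=0$, define a continuous section of a vector bundle whose rank is one less than this dimension.

By Lemmas 4.1 and 4.2, zeros cannot approach equality in any of the strict inequalities. So the zero set is compact, and the mod $2$ intersection number of the section on $\{\lambda=\lambda_0\}$ vanishes.

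We compute this number in another way. As $\lambda_0\to0$, the mass of $\gamma_0^q$ concentrates at the points $F(x_i)$. After relabelling, every solution of (4.3) therefore has $F(x_i)-\beta_i\to0$ and $s\to\mathbf 1$. Near such points (4.4) holds strictly, and the expressions in (4.3) converge uniformly to $s_i$ and $s_i^q(\xi(F(x_i))-\xi(\beta_i))$. So for small $\lambda_0$ the number equals the mod $2$ intersection number of the system
$$F(x_i)=\beta_i\quad(1\le i\le k),\qquad\pi(x_1)=\dots=\pi(x_k)$$
on the closed manifold $(N^k\times\mathcal A)/\Sigma$.

This number is unchanged by homotopies of $F$ and $\pi$. We may thus take $F=\mathrm{id}$, and let $\pi$ be the first $\ell-1$ components of $\xi$ near the points $\beta_i$. Let $\vartheta_w'$ be the first $\ell-1$ components of $\vartheta_w$. The map
$$(\vartheta_w')_w\longmapsto\Big(\pi(\beta_i)-k^{-1}\sum_j\pi(\beta_j)\Big)_i$$
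is an expansion in the Haar basis, so it is a linear isomorphism onto the tuples of mean zero. The solutions are therefore nondegenerate, and they are given by $\vartheta_w=(0,\dots,0,\pm1)$.

These $2^{k-1}$ points form a single $\Sigma$-orbit. So the intersection number is $1$, a contradiction. ∎

### 4.3. Proof of Theorem 1.1(2)

Fix $\lambda_0$ as in Proposition 4.1. Let $\kappa>0$ be a small constant, independent of $k$, to be chosen below. Define
$$c_k(t)=\inf_{\gamma\in\mathcal F_k}\Big\{\max_{\mathcal Z}I_t(\gamma)+\kappa\max_{\mathcal Z}(\omega(\gamma)-1)_+\Big\}.$$
This function is nondecreasing in $t$. By Lemma 4.1 and Proposition 4.1,
$$k/Q+2\delta_k\le c_k\le k/Q+\sigma_k.$$
Put $\varepsilon_k=\sqrt{\sigma_k}$. The set of $t\in J$ where $c_k'(t)$ does not exist or exceeds $\varepsilon_k$ has measure at most $\varepsilon_k$. These numbers are summable over powers of two. So for almost every $t\in J$, we have $c_k'(t)\le\varepsilon_k$ for all large $k$. Fix such $t$ and $k$, and put
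$$\mathcal S=\{u\in\mathcal H\mid\omega(u)<2,\ \ k/Q+\delta_k\le I_t(u)\le k/Q+1,\ \ \|u\|_2^2\le16\varepsilon_k\}.$$
This set is bounded, since $\int u_+^q\le2k$ on it.

**Step 1: a descent direction.** We claim that $\inf_{\mathcal S}\|I_t'\|=0$. Suppose instead that $\|e\|$ is bounded below on $\mathcal S$. For a small constant $b>0$, put
$$v(u)=e+G_t\Big(\frac{fe}{|e|+b}\Big).$$
This field is continuous and satisfies $|v|\le u_++2|e|$. If $b$ is small enough, then on $\mathcal S$,
$$I_t'(u)[v]\ge\mathfrak s(u)-b\int f\ge\tfrac12\mathfrak s(u).$$
So $V=v/I_t'(u)[v]$ is continuous and bounded on $\mathcal S$.

Take $k$ so large that $16\varepsilon_k\le\delta/2$. By Proposition 3.2, each $u\in\mathcal S$ has either $\omega(u)\le\frac12$ or $\mathfrak s(u)\ge\delta/2$. In the first case $\omega$ stays below $1$ after a small step. In the second case $(1+\|e\|^2)/I_t'(u)[v]\le2+4/\delta$.

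By Lemma 3.2, there is therefore a constant $C_1$, independent of $k$ and $t$, such that uniformly on $\mathcal S$, as $T\downarrow0$,
$$I_t(u-TV)=I_t(u)-T+o(T),\qquad(\omega(u-TV)-1)_+\le(\omega(u)-1)_++C_1T+o(T).\tag{4.6}$$
We choose $\kappa=1/(8C_1)$.

**Step 2: the deformation.** For small $\tau>0$, take $\gamma\in\mathcal F_k$ almost optimal for $c_k(t+\tau)$. With $B=\max I_{t+\tau}(\gamma)$ and $P=\max(\omega(\gamma)-1)_+$, we may assume
$$B+\kappa P\le c_k(t)+3\varepsilon_k\tau.$$
Since $B\ge k/Q+2\delta_k$, we have $P\le2\sigma_k/\kappa<1$ for large $k$. On $\mathcal Z$, define
$$T=(I_t(\gamma)-B+8\varepsilon_k\tau)_+\in[0,8\varepsilon_k\tau].$$
Where $T>0$, we have $I_t(\gamma)>k/Q+\delta_k$ and
$$\tfrac\tau2\|\gamma\|_2^2=I_{t+\tau}(\gamma)-I_t(\gamma)\le8\varepsilon_k\tau.$$
Such points lie outside $\partial\mathcal Z$ and are mapped into $\mathcal S$. Hence $\gamma-TV(\gamma)$ belongs to $\mathcal F_k$. By (4.6),
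$$c_k(t)\le B-8\varepsilon_k\tau+\kappa P+\varepsilon_k\tau+o(\tau)\le c_k(t)-4\varepsilon_k\tau+o(\tau).$$
This is false for small $\tau$, which proves the claim.

**Step 3: the solutions.** We obtain a bounded Palais–Smale sequence in $\mathcal S$. Let $u_k$ be a weak limit of it. Then $L_tu_k=(u_k)_+^p$ and $\|u_k\|_2^2\le16\varepsilon_k$.

If $u_k=0$, then $\zeta\to0$ along the sequence. Proposition 3.2 would then give $\limsup I_t\le k/Q$, contrary to the definition of $\mathcal S$. So $u_k$ is a smooth positive solution of (1.1).

By (2.4), $\int u_k^q\ge1$. Since $\|u_k\|_2\to0$ as $k\to\infty$, we get $\max u_k\to\infty$, and infinitely many of these solutions are distinct. Exhausting $(t_*,\infty)$ by compact intervals $J$ completes the proof. ∎

### 4.4. Proofs of Corollaries 1.1 and 1.2

*Proof of Corollary 1.1.* The map $(t,u)\mapsto u-G_t(u^p)$ is analytic and Fredholm on positive functions in $C(M)$. Its zero set is therefore locally homeomorphic to a finite-dimensional real analytic set, and so is locally connected [20]. Being second countable, it has countably many components.

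Each component projects onto a point or an interval of the $t$-axis. So the set of solvable $t$ differs from its interior by a countable set. It has full measure by Theorem 1.1. ∎

*Proof of Corollary 1.2.* Let $K$ be the given subgroup. It acts linearly in exponential coordinates. Locally on $M$, canonical coordinates of the first kind assign an adapted chart smoothly to each identification in the $K$-bundle [4].

Two inverse charts inducing the same identification differ by terms of higher weight. Their convex combinations are therefore again inverses of adapted charts near the centre. We patch them with a partition of unity and average over $K$. This gives a compact equivariant family $\mathfrak B$, so (M.3) holds.

Popp measure at a point is determined by the tangent group, so its density at the origin is the same in all these charts. Thus (M.1) holds with $N=H=M$. Conditions (M.2) and (M.4) are immediate. ∎

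## References

1. T. Aubin, Équations différentielles non linéaires et problème de Yamabe concernant la courbure scalaire, J. Math. Pures Appl. 55 (1976).
2. A. Bahri, H. Brezis, Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent, in *Topics in Geometry*, Birkhäuser, 1996.
3. A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988).
4. A. Bellaïche, The tangent space in sub-Riemannian geometry, in *Sub-Riemannian Geometry*, Birkhäuser, 1996.
5. S. Biagi, M. Bramanti, Global Gaussian estimates for the heat kernel of homogeneous sums of squares, Potential Anal. 59 (2023).
6. G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, Comm. Pure Appl. Math. 66 (2013).
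7. Hua Chen, Hong-Ge Chen, Jin-Ning Li, Critical Sobolev inequalities and global extremals for homogeneous Hörmander vector fields on $\mathbb R^n$, arXiv:2506.16125.
8. Hongyu Chen, Li Ma, Positive solutions of Yamabe-type equations with general potentials, arXiv:2610.34417.
9. W. Chen, J. Wei, S. Yan, Infinitely many solutions for the Schrödinger equations in $\mathbb R^N$ with critical growth, J. Differential Equations 252 (2012).
10. M. Engelstein, R. Neumayer, L. Spolaor, Quantitative stability for minimizing Yamabe metrics, Trans. Amer. Math. Soc. Ser. B 9 (2022).
11. N. Gamara, The CR Yamabe conjecture: the case $n=1$, J. Eur. Math. Soc. 3 (2001); N. Gamara, R. Yacoub, CR Yamabe conjecture: the conformally flat case, Pacific J. Math. 201 (2001).
12. N. Garofalo, D. Vassilev, Regularity near the characteristic set in the non-linear Dirichlet problem and conformal geometry of sub-Laplacians on Carnot groups, Math. Ann. 318 (2000).
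13. N. Garofalo, D. Vassilev, Symmetry properties of positive entire solutions of Yamabe-type equations on groups of Heisenberg type, Duke Math. J. 106 (2001).
14. M. Gromov, Carnot–Carathéodory spaces seen from within, in *Sub-Riemannian Geometry*, Birkhäuser, 1996.
15. M. Gromov, Isoperimetry of waists and concentration of maps, Geom. Funct. Anal. 13 (2003).
16. E. Hebey, M. Vaugon, The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds, Duke Math. J. 79 (1995).
17. D. Jerison, The Poincaré inequality for vector fields satisfying Hörmander's condition, Duke Math. J. 53 (1986).
18. D. Jerison, J. M. Lee, The Yamabe problem on CR manifolds, J. Differential Geom. 25 (1987).
19. D. Jerison, A. Sánchez-Calle, Estimates for the heat kernel for a sum of squares of vector fields, Indiana Univ. Math. J. 35 (1986).
20. S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.
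21. A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I, Acta Math. 155 (1985).
22. R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, J. Differential Geom. 20 (1984).
23. L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).
24. M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988).
25. Q. Yang, The optimal constant in the $L^2$ Folland–Stein inequality on the H-type group, arXiv:2301.03332.
26. Z. Yang, Extremals and stability for the Folland–Stein inequality on H-type groups, arXiv:2609.30531.
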